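\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm, mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BF}{{\mathbb{F}}}
\newcommand{\BL}{{\mathbb{L}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BR}{{\mathbb{R}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CD}{{\mathcal D}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\id}{\mathrm{id}}
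\newcommand{\op}{\mathrm{op}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Func}{\mathrm{Func}}
\newcommand{\Ktop}{K^{\mathrm{top}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Equivariant categories and the Leech lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a symplectic action of $\BZ_3^4$, defined by the ternary Golay code, on the derived category of the square of a K3 surface. We prove that the equivariant category has the Hochschild cohomology ring of a product of two K3 surfaces, while its Mukai lattice is the tensor square of the Leech lattice. The category carries a tensor product which categorifies the endomorphism ring of the Leech lattice. It follows that the category is not deformation equivalent to the derived category of any twisted variety or global quotient orbifold.
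\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Equivariant categories of symplectic group actions are non-commutative analogues of holomorphic symplectic varieties. A main reason to study them is the hope for deformation types which geometry does not provide. Beckmann and Oberdieck showed that Calabi--Yau actions on elliptic curves give nothing new \cite{BO1}, and asked what happens for K3 and abelian surfaces \cite[Question 1.5]{BO2}. More generally, one would like to know whether a Calabi--Yau category with the Hochschild cohomology of a known symplectic variety has to be a deformation of that variety; see \cite{MS} for the case of K3 surfaces.

A second theme of the subject is the Conway group. Finite symplectic groups of auto-equivalences of a K3 surface which fix a stability condition are subgroups of the automorphism group $\mathrm{Co}_0$ of the Leech lattice $\Lambda$ \cite{GHV, Huy}. In these results $\Lambda$ is an auxiliary object: a sublattice of the Mukai lattice happens to embed into it. One may wonder if the whole of $\Lambda$ occurs in the cohomology of a symplectic category.

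This paper gives one construction which bears on both questions. We find a K3 surface $S$ and two symplectic actions of $G=\BZ_3^4$ on $D^b(S)$ such that the equivariant category of the product action,
\[ \CC = D^b(S\times S)_G, \]
has the following Hochschild cohomology ring and Mukai lattice:
\[ \HH^{\bullet}(\CC)\cong \HH^{\bullet}(S\times S), \qquad K(\CC)\cong \Lambda\otimes\Lambda. \]
The lattice of $S\times S$ has signature $(416,160)$, whereas that of $\CC$ is positive definite. Thus $\CC$ is a fake product of two K3 surfaces. No deformation of it has a non-zero isotropic class, such as the class of a point. In particular, the analogue of the question of Beckmann and Oberdieck for products of two K3 surfaces has a negative answer, even if one prescribes the Hochschild cohomology ring.

The paper is organized as follows.
In Section~\ref{sec:golay} we define $\CC$ by matrix factorizations of the Fermat cubic in twelve variables, equivariant for the ternary Golay code. We state the main result (Theorem~\ref{thm:main}) and identify $\CC$ with an equivariant category of $S\times S$.

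In Section~\ref{sec:tensor} we use the self-duality of the code to construct a tensor product on $\CC$. We show that it turns topological $K$-theory and Hochschild homology into algebras of $24\times 24$ matrices.

In Section~\ref{sec:HH} we prove that left and right multiplication identify $\CC\otimes\CC$ with the category of endofunctors of $\CC$. This determines the Hochschild cohomology ring.

In Section~\ref{sec:lattice} we show that $K(\CC)$ is the endomorphism ring of a Niemeier lattice. We then rule out roots by comparing with the equivariant $K$-theory of an abelian fourfold.

In Section~\ref{sec:consequences} we draw consequences for the deformations and symmetries of $\CC$.

The construction is guided by conformal field theory. The category $\CC$ should be the category of branes in the product of Duncan's Conway module \cite{Duncan} with its complex conjugate. The relation of this module to K3 surfaces is due to Duncan and Mack-Crane \cite{DM}, and its relation to the ternary Golay code is explained by Gaiotto and Johnson-Freyd \cite{GJF}. The closest earlier result is the work of Angius, Giaccari, Harrison and Volpato \cite{AGHV}, in which topological defects of the Conway module act by endomorphisms of the Leech lattice. Our tensor product is an algebro-geometric counterpart of the fusion of these defects. Its definition uses the coproduct of a quantum linear space \cite{AS}, in the spirit of Khovanov's hopfological algebra \cite{Khovanov}. None of our proofs uses vertex algebras.

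We do not settle the original question for surfaces. Although $\CC$ has the formal properties of the category of endofunctors of a K3 category with Mukai lattice $\pm\Lambda$, we do not construct such a K3 category, see Remark~\ref{rmk:root}.

\subsection{Conventions}
The ground field is $\BC$ and $\omega=e^{2\pi i/3}$. We write $\BZ_3$ for the cyclic group of order $3$. Triangulated categories are idempotent complete and come with a dg-enhancement. Functor categories and tensor products are taken in the dg sense. For equivariant categories we follow the notation of \cite{BO1}.

\section{The Golay category}\label{sec:golay}

\subsection{The code}\label{subsec:code}
Let $\CG\subset\BF_3^{12}$ be the extended ternary Golay code, normalized to contain $\one=(1,\ldots,1)$. It is self-dual for the standard scalar product and its words have weight $0,6,9$ or $12$. We write $\one_I$ for the characteristic vector of $I\subset\{1,\ldots,12\}$, and $\Omega\subset\CG$ for the set of words of weight $12$. We need the following standard facts, see \cite[Ch.\ 3 and 10]{CS}.
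\begin{enumerate}
\item[(G1)] The set $\Omega$ consists of $\pm\one$ and of $22$ words with six entries $1$ and six entries $-1$. The coordinate permutations preserving $\CG$ form the simple group $M_{11}$, which acts transitively on these $22$ words.
\item[(G2)] Representatives $u_1,\ldots,u_{12}$ of $\Omega/\pm1$ are the rows of a Hadamard matrix, and its column span $\{(u_j\cdot a)_j \mid a\in\BF_3^{12}\}$ is again a Golay code.
\item[(G3)] On a Golay code any five coordinates are linearly independent. Every set of nine coordinates is the support of a word.
\item[(G4)] A coset of $\CG$ which contains a vector of weight $3$ contains exactly four such vectors, and their supports are disjoint.
\end{enumerate}

\subsection{Mukai lattices}\label{subsec:mukai}
A category $\CD$ is \emph{geometric} if it is an admissible subcategory of $D^b(X)$ for a smooth projective variety $X$. We recall some properties of topological $K$-theory from \cite{Blanc} and \cite[Sec.\ 5]{Perry}.

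The $\BZ/2$-graded group $\Ktop_{\ast}(\CD)$ is functorial, has external products, and is additive for semi-orthogonal decompositions. If $\CD$ is geometric, it is finitely generated, and its complexification has a functorial filtration with associated graded $\HH_{\bullet}(\CD)$. The canonical identification $\Ktop_{\ast}(\CD)=\Ktop_{\ast}(\CD^{\op})$ and the functor $\Hom^{\bullet}$ on $\CD^{\op}\otimes\CD$ define the Euler form $\chi$. We call
\[ K(\CD)=\Ktop_0(\CD)/\text{torsion}, \]
equipped with $\chi$, the \emph{Mukai lattice} of $\CD$. It is unimodular: this holds for $D^b(X)$ by Poincar\'e duality, and $\chi$ is triangular with respect to semi-orthogonal decompositions.

Two geometric categories are \emph{deformation equivalent} if they are connected by a chain of families of admissible subcategories in smooth projective families of varieties. In this case their Mukai lattices are isometric.

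\subsection{Matrix factorizations}\label{subsec:MF}
Let $W=x_1^3+\dots+x_n^3$ and $R=\BC[x_1,\ldots,x_n]/(W)$. We identify $g\in\BF_3^n$ with the diagonal matrix with entries $\omega^{g_i}$. Given a subspace $\CH\subset\BF_3^n$ containing $\one$, let $\BL$ be the character group of $\BC^{\ast}\cdot\CH\subset \mathrm{GL}_n$. The ring $R$ is graded by $\BL$. We write $e_i$ for the degree of $x_i$ and $c=3e_i$ for the degree of $W$, so that
\[ \BL/\BZ c=\BF_3^n/\CH^{\perp}. \]
Let $\CC(\CH)$ be the $\BL$-graded singularity category of $R$, or equivalently the category of $\BL$-graded matrix factorizations of $W$.

There are two kinds of evident auto-equivalences. For $a\in\BL$ we have the twist $M(a)_d=M_{a+d}$, and $(c)\cong[2]$. For $b\in\BF_3^n$ we have the functor $\gamma_b$ which replaces the action of $x_i$ by that of $\omega^{b_i}x_i$, and $\gamma_b\cong\id$ for $b\in\CH$. We use the following known results.
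\begin{enumerate}
\item[(M1)] Let $\CB$ be the category of finite-dimensional graded $R$-modules. Then $\CC(\CH)$ is the idempotent completion of the quotient of $D^b(\CB)$ by the complexes which are perfect over $R$. In particular, it is generated by the twists of the residue field $k$. The algebra $\bigoplus_{a\in\BL/\BZ c}\Hom^{\bullet}(k,k(a))$ is the exterior algebra on classes $\xi_i\in\Hom(k,k(-e_i)[1])$. The Serre functor is $(-\sum_i e_i)[n]$. See \cite{Orlov2, Dyckerhoff, BFK}.
\item[(M2)] Let $n\geq3$, let $Y\subset\BP^{n-1}$ be the cubic $W=0$, and write $\CH=\langle\one\rangle\oplus H$. Then $D^b(Y)_H$ has a semi-orthogonal decomposition into $\CC(\CH)$ and the line bundles $\CO(i)\otimes t$, where $t\in H^{\vee}$ and $i$ runs through $n-3$ consecutive integers. The decomposition is compatible with the functors $\gamma_b$ and with the twists by $H^{\vee}$. See \cite{Orlov1, BFK}.
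\item[(M3)] If $\CH=\CH_1\times\CH_2$ for a partition of the variables, then $\CC(\CH)\cong\CC(\CH_1)\otimes\CC(\CH_2)$, compatibly with the twists and the $\gamma_b$ \cite{PV, BFK}. If $\CH=\CH_0\oplus Q$ with $\one\in\CH_0$, then $\CC(\CH)=\CC(\CH_0)_Q$.
\item[(M4)] For $g\in\CH$ let $J_g$ be the space of top-degree forms on the fixed space $(\BC^n)^g$ modulo multiples of $dW$, placed in the parity of $\dim(\BC^n)^g$. Then $\HH_{\bullet}(\CC(\CH))=\bigoplus_{g\in\CH}J_g^{\CH}$. The twists act on $J_g$ through their value at $g$, and diagonal matrices act through their action on forms. See \cite[Thm.\ 2.6.1]{PV} and \cite{BFK}.
\end{enumerate}
By (M2) and \cite{BLS} the category $\CC(\CH)$ is geometric for $n\geq 3$. Moreover, for a finite group $H$ acting on a smooth projective variety $X$, the topological $K$-theory of $D^b(X)_H$ is the equivariant $K$-theory $K^{\ast}_H(X)$ \cite{HLP}.

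\begin{lemma}\label{lem:lines}
Let $n\geq3$. Both $\HH_{\bullet}(\CC(\CH))$ and $\Ktop_{\ast}(\CC(\CH))\otimes\BC$ are direct sums of lines indexed by the pairs
\[ (g,\psi)\in\CH\times\CH^{\perp}\ \text{ with complementary supports.} \]
The line $(g,\psi)$ has the parity of the weight of $\psi$. The twist $(a)$ acts on it by $\omega^{g\cdot a}$ and $\gamma_b$ acts by $\omega^{\psi\cdot b}$.
\end{lemma}
\begin{proof}
The space $J_g$ has the basis $\prod_{g_i=0}x_i^{\psi_i-1}dx_i$ with $\psi_i\in\{1,2\}$. Extend $\psi$ by zero on the support of $g$. The form is $\CH$-invariant if and only if $\psi\in\CH^{\perp}$. Hence the claim for Hochschild homology is (M4). Sign conventions play no role, since the index set is stable under $g\mapsto-g$ and under $\psi\mapsto-\psi$. The claim for $K$-theory follows because the functors act through a finite group.
\end{proof}

\subsection{The main result}
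From now on we let
\[ \CC=\CC(\CG),\qquad P=\BL/\BZ c=\BF_3^{12}/\CG. \]

\begin{thm}\label{thm:main}
The category $\CC$ is a geometric Calabi--Yau category of dimension $4$ with the following properties.
\begin{enumerate}
\item[(a)] There are a K3 surface $S$ and two symplectic actions of $G=\BZ_3^4$ on $D^b(S)$ such that $\CC\cong D^b(S\times S)_G$ for the product action.
\item[(b)] We have $\HH^{\bullet}(\CC)\cong\HH^{\bullet}(S\times S)$ as graded algebras.
\item[(c)] The Mukai lattice $K(\CC)$ is isometric to $\Lambda\otimes\Lambda$, where $\Lambda$ is the Leech lattice.
\item[(d)] There is a rigid monoidal structure $\ast$ on $\CC$ such that $K(\CC)\cong\End(\Lambda)$ as rings, with duality corresponding to the adjoint, and such that
\[ \Phi\colon\CC\otimes\CC\to\Func(\CC,\CC),\quad E\boxtimes F\mapsto E\ast(-)\ast F \]
is an equivalence.
\end{enumerate}
\end{thm}

We prove the Calabi--Yau property and (a) here. The other parts occupy the next three sections.

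\begin{proof}[Proof of (a)]
Every $g\in\CG$ is orthogonal to $\one$, so the matrix $g$ has determinant $1$. Hence $\sum_ie_i=4c$ in $\BL$, and by (M1) the Serre functor is $(-4c)[12]\cong[4]$.

By (G1) we can choose a set $I$ of six coordinates with $\one_I\in\CG$. Let $\CH_0=\langle\one_I,\one-\one_I\rangle$ and choose a complement $G\cong\BZ_3^4$ of $\CH_0$ in $\CG$. By (M2) and (M3) we have $\CC\cong(\CA\otimes\CA)_G$, where $\CA$ is the Kuznetsov component of the Fermat cubic fourfold. Since $G$ is orthogonal to $\CH_0$, it acts on each of the two sets of six variables with determinant $1$. It therefore acts trivially on $H^{3,1}$ of both cubics, so both actions on $\CA$ are symplectic.

The Fermat cubic fourfold contains two disjoint planes. Their sum and the square of the hyperplane class span a lattice of discriminant $14$. Hence $\CA\cong D^b(S)$ for a K3 surface $S$ by \cite[Cor.\ 29.7]{BLMNPS}.
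\end{proof}

\section{The tensor product}\label{sec:tensor}

\subsection{Definition}
Choose a $12\times12$ matrix $B$ over $\BF_3$ with
\begin{equation}\label{eq:B} B\,\CG=0,\qquad B+B^{T}=\id. \end{equation}
Since $\CG$ is self-dual it has an isotropic complement, and we may take the projection along $\CG$ onto this complement. For every solution of \eqref{eq:B} the image of $B^T$ lies in $\CG^{\perp}=\CG$. Hence
\begin{equation}\label{eq:Ba} Ba\equiv a \pmod{\CG}\quad\text{for all }a\in\BF_3^{12}. \end{equation}

Let $h_i$ be the operator on graded modules which acts in degree $d$ by $\omega^{-(Bd)_i}$, where $d$ is read in $P$. It is given by an element of $\CG$ and satisfies $h_ix_j=\omega^{-B_{ij}}x_jh_i$. For $M,M'\in\CB$ let $M\ast M'$ be the graded vector space $M\otimes_{\BC}M'$ on which $x_i$ acts by
\begin{equation}\label{eq:coproduct} \Delta(x_i)=x_i\otimes h_i^{-1}+h_i\otimes x_i. \end{equation}

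\begin{prop}\label{prop:tensor}
Formula \eqref{eq:coproduct} defines a rigid monoidal structure on $\CC$ with unit $k$. Up to isomorphism the bifunctor $\ast$ does not depend on $B$. For $a\in\BL$ there are functorial isomorphisms
\begin{equation}\label{eq:leftright} k(a)\ast M\cong\gamma_aM(a),\qquad M\ast k(a)\cong\gamma_{-a}M(a). \end{equation}
\end{prop}
\begin{proof}
Put $X_i=x_i\otimes h_i^{-1}$ and $Y_i=h_i\otimes x_i$. The $X_i$ commute with each other, as do the $Y_i$, and by \eqref{eq:B} we have
\[ Y_iX_j=\omega^{-B_{ij}-B_{ji}}X_jY_i=\omega^{-\delta_{ij}}X_jY_i. \]
Hence the operators $\Delta(x_i)$ commute. The quantum binomial formula gives $\Delta(x_i)^3=x_i^3\otimes1+1\otimes x_i^3$, so $W$ acts by zero on $M\ast M'$. On a triple product $x_i$ acts for both bracketings by
\[ x_i\otimes h_i^{-1}\otimes h_i^{-1}+h_i\otimes x_i\otimes h_i^{-1}+h_i\otimes h_i\otimes x_i. \]
Thus $R\rtimes\CG$ is a graded bialgebra in which $\CG$ is group-like. It has the antipode $x_i\mapsto-h_i^{-1}x_ih_i=-\omega^{2}x_i$, because $B_{ii}=2$. So $\CB$ is a rigid monoidal category with exact tensor product. The isomorphisms \eqref{eq:leftright} follow from \eqref{eq:coproduct} and \eqref{eq:Ba}.

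The perfect complexes in $D^b(\CB)$ form the thick subcategory generated by the twists of the Koszul complex $U=R/(x_1^3,\ldots,x_{11}^3)$. We have $\gamma_aU\cong U$, and every object of $\CB$ is an iterated extension of modules $k(a)$. By \eqref{eq:leftright} the perfect complexes therefore form a two-sided ideal. By (M1) the rigid monoidal structure passes to $\CC$.

If $B'$ is a second solution of \eqref{eq:B}, then $D=B'-B$ is skew-symmetric and vanishes on $\CG$. Multiplication by $\omega^{d\cdot Dd'}$ on $M_d\otimes M'_{d'}$ is then well-defined, and it intertwines the actions \eqref{eq:coproduct} for $B$ and for $B'$.
\end{proof}

We write $E^{\vee}$ for the dual which satisfies
\begin{equation}\label{eq:dual} \Hom^{\bullet}(E,F)\cong\Hom^{\bullet}(k,E^{\vee}\ast F). \end{equation}
The square of the antipode multiplies every $x_i$ by $\omega$. Hence the double dual is $\gamma_{\pm\one}$, which is isomorphic to the identity.

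\subsection{Matrix algebras}
The tensor product makes $K(\CC)$ and $\HH_{\bullet}(\CC)$ into associative rings with unit $[k]$. The functor $\Hom^{\bullet}(k,-)$ induces a linear form $\tau$ on both. By \eqref{eq:dual}, the equivalence $(-)^{\vee}\colon\CC^{\op}\to\CC$ identifies the pairing $\tau(xy)$ with the pairing induced by $\Hom^{\bullet}$. So $\tau(xy)$ is a perfect pairing. On $K(\CC)$ this holds over $\BZ$ by Section~\ref{subsec:mukai}, and on Hochschild homology it holds by \cite{Shklyarov}.

\begin{prop}\label{prop:matrix}
Let $A$ be $K(\CC)\otimes\BC$ or $\HH_{\bullet}(\CC)$. Then $A$ is isomorphic to the algebra of $\Omega\times\Omega$ matrices. Under this isomorphism $\tau$ is the trace, and $[k(a)]$ is the diagonal matrix $(\omega^{u\cdot a})_{u\in\Omega}$.
\end{prop}
\begin{proof}
We apply Lemma~\ref{lem:lines} with $\CH=\CH^{\perp}=\CG$. The weights of $g$ and $\psi$ add up to $12$, so both lie in $\{0,6,12\}$ and all lines are even. The map
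\[ (g,\psi)\mapsto(u,v)=(g+\psi,g-\psi) \]
is a bijection from the index set onto $\Omega\times\Omega$. Let $A_{uv}$ be the corresponding line. By \eqref{eq:leftright} the class $[k(a)]$ acts on $A_{uv}$ from the left by $\omega^{u\cdot a}$ and from the right by $\omega^{v\cdot a}$. Hence $A_{uv}=\varepsilon_uA\varepsilon_v$ for the orthogonal idempotents
\[ \varepsilon_u=3^{-6}\sum_{a\in P}\omega^{-u\cdot a}[k(a)],\qquad u\in\Omega. \]

Since $k(a)$ is invertible, we have functorial isomorphisms
\[ \Hom^{\bullet}(k,k(a)\ast E)\cong\Hom^{\bullet}(k(-a),E)\cong\Hom^{\bullet}(k,E\ast k(a)). \]
Therefore $\tau$ vanishes on $A_{uv}$ for $u\neq v$. As $\tau(xy)$ is perfect, we get $A_{uv}A_{vu}=\BC\varepsilon_u$ for all $u,v$. So the idempotents $\varepsilon_u$ are all equivalent, and $A$ is a matrix algebra in which they are the diagonal matrix units.

Finally, the description of $\Hom^{\bullet}(k,k(a))$ in (M1) gives
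\[ \tau(\varepsilon_u)=3^{-6}\sum_{I}(-1)^{|I|}\omega^{u\cdot\one_I}=3^{-6}\prod_{i=1}^{12}(1-\omega^{u_i}). \]
This equals $1$ by (G1), because $(1-\omega)(1-\omega^2)=3$ and $(1-\omega^{\pm1})^{12}=3^6$.
\end{proof}

\section{Hochschild cohomology}\label{sec:HH}

\subsection{The unit object}
\begin{lemma}\label{lem:unit}
We have $\Hom^{\bullet}(k,k)\cong\HH^{\bullet}(S)$ as graded algebras.
\end{lemma}
\begin{proof}
By (M1) the left hand side has a basis of monomials $\prod_{i\in I}\xi_i$ with $\one_I\in\CG$. For such $I$ we have $\sum_{i\in I}e_i=\frac{|I|}{3}c$, so the monomial has degree $|I|/3$. The map $I\mapsto\one+\one_I$ identifies these subsets with $\Omega$. By (G1) the algebra has dimensions $1,22,1$ in degrees $0,2,4$. It is commutative, and since the family of subsets is closed under complements, the product on the part of degree $2$ is non-degenerate. Over $\BC$ there is only one graded algebra with these properties, and $\HH^{\bullet}(S)$ has them.
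\end{proof}

\subsection{Endofunctors}
For an endofunctor $F$ of a category $\CD$ we write $\HH^{\bullet}(\CD,F)=\Hom^{\bullet}(\id_{\CD},F)$. In the sums below a class in $\BL/\BZ c$ is represented by any of its lifts, which does not affect total dimensions.

\begin{lemma}\label{lem:count}
We have $\sum_{a,b\in P}\dim\HH^{\bullet}(\CC,\gamma_b\circ(a))=4^{12}$.
\end{lemma}
\begin{proof}
Choose a complement $Q$ of $\CG$ in $\BF_3^{12}$ and let $\CD=\CC(\BF_3^{12})=\CC_Q$. The forgetful functor $p\colon\CD\to\CC$ and the linearization functor $q$ are adjoint on both sides \cite[Sec.\ 3.2]{BO1}. We have $pq=\bigoplus_{b\in Q}\gamma_b$ and $qp=\bigoplus_{t\in Q^{\vee}}(t)$. If $\tilde a$ is a lift of $a$ to the grading group of $\CD$, then
\[ \Hom^{\bullet}(\id_{\CC},p\,(\tilde a)\,q)\cong\Hom^{\bullet}(q,(\tilde a)\,q)\cong\Hom^{\bullet}(\id_{\CD},(\tilde a)\,qp). \]
So the sum in question equals $\sum_{l\in\BF_3^{12}}\dim\HH^{\bullet}(\CD,(l))$.

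By (M3) we have $\CD=\CD_1^{\otimes12}$, where $\CD_1$ is the graded singularity category of $\BC[x]/(x^3)$, that is, the derived category of the $A_2$ quiver. Its Serre functor is $\mathsf{S}=(-1)[1]$. The space $\HH^{\bullet}(\CD_1)$ has dimension $1$. The spaces $\HH^{\bullet}(\CD_1,\mathsf{S})$ and $\HH^{\bullet}(\CD_1,\mathsf{S}^2)$ are dual to $\HH_{\bullet}(\CD_1)$ and $\HH^{\bullet}(\CD_1)$, so they have dimensions $2$ and $1$. By the K\"unneth formula the sum is $(1+2+1)^{12}$.
\end{proof}

\begin{thm}\label{thm:Phi}
The functor $\Phi\colon\CC\otimes\CC\to\Func(\CC,\CC)$ is an equivalence. In particular, we have isomorphisms of graded algebras
\[ \HH^{\bullet}(\CC)\cong\Hom^{\bullet}(k,k)\otimes\Hom^{\bullet}(k,k)\cong\HH^{\bullet}(S\times S). \]
\end{thm}
\begin{proof}
Let $\theta$ generate $\Hom^4(k,k)$. We first show that $\Phi(\theta\otimes\theta)\neq0$. Viewed as a Hochschild chain of length zero, $\theta$ defines a class $\Theta\in\HH_{\bullet}(\CC)$. This class is non-zero, because the Serre trace factors through Hochschild homology and does not vanish on $\theta$. On Hochschild homology $\Phi$ induces the map
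\[ \HH_{\bullet}(\CC)\otimes\HH_{\bullet}(\CC)\to\End(\HH_{\bullet}(\CC)),\quad x\otimes z\mapsto(y\mapsto xyz), \]
which is injective by Proposition~\ref{prop:matrix}. It sends $\Theta\otimes\Theta$ to the class of $\Phi(\theta\otimes\theta)$, so this morphism is non-zero.

By \eqref{eq:leftright} the functor $\Phi$ induces maps
\begin{equation}\label{eq:Phi}
\Hom^{\bullet}\big(k\boxtimes k,\,k(a)\boxtimes k(b)\big)\to\HH^{\bullet}\big(\CC,\gamma_{a-b}\circ(a+b)\big).
\end{equation}
Given a non-zero homogeneous element $f$ on the left, Serre duality in $\CC\otimes\CC$ provides a morphism $f'$ with $f'\circ f=\theta\otimes\theta$. Hence \eqref{eq:Phi} is injective. We now sum over $a,b\in P$. By (M1) the left hand sides have total dimension $2^{12}\cdot2^{12}$. Since $(a,b)\mapsto(a+b,a-b)$ permutes $P\times P$, Lemma~\ref{lem:count} gives the same total on the right. So \eqref{eq:Phi} is bijective.

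The objects $k(a)\boxtimes k(b)$ generate $\CC\otimes\CC$ and the $k(a)$ are invertible. It follows that $\Phi$ is fully faithful. Together with Lemma~\ref{lem:unit} this yields the formula for $\HH^{\bullet}(\CC)$, and in particular $\HH^0(\CC)=\BC$. The image of $\Phi$ is an admissible subcategory of the Calabi--Yau category $\Func(\CC,\CC)\cong\CC^{\op}\otimes\CC$, hence an orthogonal summand. Since $\HH^0(\CC^{\op}\otimes\CC)=\BC$, the image is everything.
\end{proof}

\section{The Mukai lattice}\label{sec:lattice}
It remains to determine the ring $K(\CC)$ and its Euler form. Let $x\mapsto x^{\dagger}$ be the map $K(\CC)=K(\CC^{\op})\to K(\CC)$ induced by duality. It reverses products, and it is an involution since the double dual is trivial. By \eqref{eq:dual} we have
\begin{equation}\label{eq:euler} \chi(x,y)=\tau(x^{\dagger}y). \end{equation}

\subsection{A Niemeier lattice}
\begin{prop}\label{prop:niemeier}
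There are a positive definite even unimodular lattice $N$ of rank $24$ and a ring isomorphism $K(\CC)\cong\End(N)$ under which $x^{\dagger}$ is the adjoint of $x$. In particular, $K(\CC)$ is isometric to $N\otimes N$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:matrix} the ring $K(\CC)$ is an order in a central simple $\BQ$-algebra of degree $24$ with reduced trace $\tau$. Since $\tau(xy)$ is perfect over $\BZ$, the order has discriminant $1$. So it is maximal, and the algebra is unramified at every finite prime, hence split. Therefore $K(\CC)\cong\End(N)$ for a free abelian group $N$ of rank $24$, see \cite{Reiner}.

The involution $\dagger$ is the adjoint for a unimodular bilinear form on $N$. This form is symmetric or alternating, and it is unique up to sign. The group $P$ acts on $N$ through the classes $[k(a)]$. It preserves the form because $[k(a)]^{\dagger}=[k(-a)]$. By Proposition~\ref{prop:matrix} we have $N\otimes\BC=\bigoplus_{u\in\Omega}N_u$, where $a\in P$ acts on the line $N_u$ by $\omega^{u\cdot a}$. This gives an orthogonal decomposition into planes
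\begin{equation}\label{eq:planes}
N\otimes\BR=V_1\oplus\dots\oplus V_{12},\qquad V_j\otimes\BC=N_{u_j}\oplus N_{-u_j},
\end{equation}
with $u_j$ as in (G2) and $u_1=\one$.

The group $M_{11}$ acts on $\CC$ by permuting the variables. A permutation replaces $B$ by another solution of \eqref{eq:B}. By Proposition~\ref{prop:tensor} it therefore acts on $K(\CC)$ by a ring automorphism. This automorphism preserves $\chi$ and $\tau$, so it commutes with $\dagger$ by \eqref{eq:euler}. It is thus conjugation by an element of $\mathrm{GL}(N)$, unique up to sign, which multiplies the form by $\pm1$. This factor is a character of $M_{11}$, hence trivial.

These elements generate together with $P$ a finite group of isometries. It permutes the $22$ lines $N_u$ with $u\neq\pm\one$ transitively by (G1), and $P$ acts on these lines by distinct characters. So $V_2\oplus\dots\oplus V_{12}$ is an absolutely irreducible representation, and every invariant bilinear form on it is a multiple of a positive definite symmetric one. We conclude that the form on $N$ is symmetric, and we choose its sign so that it is positive on this subspace. On $V_1$ it is invariant under a rotation of order $3$, hence definite. So $N$ has signature $(24,0)$ or $(22,2)$.

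The isometry $\rho=[k(e_1)]$ has no eigenvalue $1$, so $1+\rho+\rho^2=0$. Therefore $(x,x)=-2(x,\rho x)$ and $N$ is even. For an even unimodular lattice of signature $(r,r')$ the difference $r-r'$ is divisible by $8$. Hence $N$ is positive definite. The last claim follows from \eqref{eq:euler}.
\end{proof}

\subsection{An element of order three}
Let $s\in\BF_3^{12}$ be the characteristic vector of three coordinates. By (G4) the coset $s+\CG$ contains four vectors $s_1,\ldots,s_4$ of weight $3$ with disjoint supports. Each $s_i$ is orthogonal to $\one$ and hence constant on its support.

\begin{lemma}\label{lem:words}
Exactly six words of $\Omega$ are orthogonal to $s$. The coset $s+\CG$ contains exactly five vectors of weight $12$.
\end{lemma}
\begin{proof}
A vector $u$ of either kind is orthogonal to every $s_i$. In the first case this holds since $s-s_i\in\CG$. In the second case it holds since $u$, $s_i$ and $u-s_i\in\CG$ are all isotropic. Three non-zero elements of $\BF_3$ have sum zero only if they are equal, so $u=\sum_i\epsilon_is_i$ with $\epsilon_i=\pm1$. Conversely, such a sum is orthogonal to $s$ and is congruent to $(\sum_i\epsilon_i)s$ modulo $\CG$. There are six choices of signs with $\sum_i\epsilon_i\equiv0$ and five with $\sum_i\epsilon_i\equiv1$ modulo $3$.
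\end{proof}

Let $\sigma$ be an automorphism with $\sigma^3=1$ of a finitely generated free abelian group $M$. By the theorem of Diederichsen and Reiner we can write
\begin{equation}\label{eq:reiner} M\cong\BZ^{\alpha}\oplus\BZ[\omega]^{\beta}\oplus\BZ[\BZ_3]^{\nu} \end{equation}
as a $\BZ_3$-module. We set $\beta(M,\sigma)=\beta$. The torsion subgroup of $\coker(1-\sigma)$ has order $3^{\beta}$, and $\beta$ is at most the multiplicity of the eigenvalue $\omega$. We will bound $\beta(K(\CC),\gamma_s)$ from both sides.

\begin{prop}\label{prop:lower}
If $N$ contains a root, then $\beta(K(\CC),\gamma_s)\geq36$.
\end{prop}
\begin{proof}
We first show that every plane $V_j$ contains a vector of $N$ of square $2$ or $4$. Since $N$ has a root, the roots span $N\otimes\BR$ \cite[Ch.\ 18]{CS}. Choose a root $r=\sum_ir_i$ with $r_i\in V_i$ and $r_j\neq0$, and put $m_i=\frac32(r_i,r_i)$. Then $m_i\geq0$ and $\sum_im_i=3$. For every $a\in P$ the number
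\[ (r,r)-(r,ar)=\sum_{u_i\cdot a\neq0}m_i \]
is an integer. By (G2) and (G3) any nine, and hence any three, of the $m_i$ have an integral sum. So all $m_i$ are congruent modulo $\BZ$ to the same element of $\{0,\frac13,\frac23\}$. Since $\sum_im_i<4$, they are integers. In particular, at most three of them are non-zero.

If $m_j=3$, then $r\in V_j$. Otherwise we use (G3) to choose $a\in P$ which rotates $V_j$ and fixes the other planes with $r_i\neq0$. Then $r-ar$ lies in $V_j$ and has square $2m_j\in\{2,4\}$. This proves the claim. Applying a rotation, we see that $N\cap V_j$ contains a lattice $A_2$ or $A_2(2)$, of discriminant $3$ or $12$.

Now decompose $N$ as in \eqref{eq:reiner} for $\sigma=[k(s)]$. By Lemma~\ref{lem:words} the invariant lattice $N^{\sigma}$ spans three of the planes. Hence $\alpha+\nu=6$ and $\beta+\nu=9$, and the discriminant of $N^{\sigma}$ divides $12^3$. Since $N$ is unimodular, this discriminant is the index of $N^{\sigma}\oplus(N^{\sigma})^{\perp}$ in $N$, which is $3^{\nu}$. So $\nu\leq3$, and therefore $\alpha\geq3$ and $\beta\geq6$.

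By \eqref{eq:leftright} the functor $\gamma_s$ acts on $K(\CC)=\End(N)$ as conjugation by $\sigma^{-1}$. So $K(\CC)\cong N\otimes N$ as a $\BZ_3$-module. This module has $\BZ[\omega]^{2\alpha\beta}$ as a direct summand, and $2\alpha\beta\geq36$.
\end{proof}

\subsection{An abelian fourfold}
For the upper bound we enlarge the code to $\widetilde{\CG}=\CG\oplus\langle s\rangle$.

\begin{lemma}\label{lem:torsionfree}
The group $\Ktop_{\ast}(\CC(\widetilde{\CG}))$ is torsion-free.
\end{lemma}
\begin{proof}
Write $\widetilde{\CG}=\langle s_1,\ldots,s_4\rangle\oplus Q$. By (M2) and (M3) we have $\CC(\widetilde{\CG})\cong D^b(E^4)_Q$, where $E$ is the Fermat cubic curve and $Q$ acts faithfully on $E^4$. An element $g\in Q$ multiplies the holomorphic form of the $i$-th factor by $\omega^{\pm g\cdot s_i}$. The difference $s_i-s$ is orthogonal to $\CG$ and to $s$, so $g\cdot s_i=g\cdot s$ for all $i$.

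The linear form $g\mapsto g\cdot s$ vanishes on the $s_i$ but not on $\CG$. Hence its kernel $Q_0$ in $Q$ has index $3$. The group $Q_0$ acts by translations, so $X=E^4/Q_0$ is an abelian fourfold. A generator of $Q/Q_0\cong\BZ_3$ acts on $H_1(X,\BZ)$ without non-zero invariants. It therefore has a fixed point, which we take as the origin. We obtain
\[ \Ktop_{\ast}(\CC(\widetilde{\CG}))\cong K^{\ast}_Q(E^4)\cong K^{\ast}_{\BZ_3}(X). \]
By a theorem of Davis and L\"uck \cite{DL}, if a group of prime order acts on a lattice $\BZ^n$ freely away from the origin, then the equivariant $K$-theory of the torus $\BR^n/\BZ^n$ is torsion-free. This proves the claim.
\end{proof}

\begin{prop}\label{prop:upper}
We have $\beta(K(\CC),\gamma_s)\leq25$.
\end{prop}
\begin{proof}
Write $\CG=\langle\one\rangle\oplus H$ and let $\widetilde H=H\oplus\langle s\rangle$. Both groups act on the Fermat cubic tenfold $Y$. Let $t$ be the character of $\widetilde H$ with kernel $H$ and $t(s)=\omega$.

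By (M2) the group $K^{\ast}_{\widetilde H}(Y)$ is the direct sum of $\Ktop_{\ast}(\CC(\widetilde{\CG}))$ and of nine copies of the representation ring of $\widetilde H$, compatibly with multiplication by $t$. It is torsion-free by Lemma~\ref{lem:torsionfree}. The representation ring is a free module over $\BZ[t]/(t^3-1)$. By Lemma~\ref{lem:lines} the multiplicity of the eigenvalue $\omega$ of $t$ on the first summand is the number of pairs $(g,\psi)$ with $g\in s+\CG$. For such a pair $\psi\in\widetilde{\CG}^{\perp}\subset\CG$, so $g+\psi$ and $g-\psi$ are vectors of weight $12$ in $s+\CG$. By Lemma~\ref{lem:words} there are at most $25$ pairs. Hence
\begin{equation}\label{eq:25} \beta(K^{\ast}_{\widetilde H}(Y),t)\leq25. \end{equation}

Let $\widetilde H$ act on the unit circle through $t$ and put $T=K^{\ast}_{\widetilde H}(Y\times S^1)$. The Gysin sequence of this circle bundle gives
\[ 0\to\coker(1-t)\to T\to\ker(1-t)\to0. \]
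The last term is torsion-free. So by \eqref{eq:25} the torsion subgroup of $T$ has order at most $3^{25}$.

On the other hand, the circle is the union of one orbit of vertices and one orbit of edges, both with stabilizer $H$. The associated long exact sequence is
\[ \cdots\to K^{\ast}_H(Y)\xrightarrow{\,1-\gamma_s\,}K^{\ast}_H(Y)\to K^{\ast+1}_{\widetilde H}(Y\times S^1)\to\cdots. \]
By (M2) the group $\Ktop_0(\CC)$ is a $\gamma_s$-equivariant direct summand of $K^{\ast}_H(Y)$. Hence the cokernel of $1-\gamma_s$ on $\Ktop_0(\CC)$ embeds into $T$. The cokernel on $K(\CC)$ is a quotient of it by a finite subgroup, so its torsion also has order at most $3^{25}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) was proved in Section~\ref{sec:golay}. Part (b) and the last claim of (d) are Theorem~\ref{thm:Phi}. By Propositions~\ref{prop:lower} and~\ref{prop:upper} the lattice $N$ of Proposition~\ref{prop:niemeier} has no roots. By Conway's theorem \cite[Ch.\ 12]{CS} it is the Leech lattice. This proves (c) and the rest of (d).
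\end{proof}

\section{Deformations and symmetries}\label{sec:consequences}
We end with two consequences of Theorem~\ref{thm:main}.

\begin{cor}
Let $\CD$ be a geometric category which is deformation equivalent to $\CC$.
\begin{enumerate}
\item[(a)] Every object $E\in\CD$ with non-zero class in $K(\CD)$ satisfies $\chi(E,E)\geq16$. In particular, $\CD$ has no $4$-spherical objects and no $\BP^2$-objects.
\item[(b)] The category $\CD$ is not equivalent to $D^b(X,\alpha)$ for a smooth projective variety $X$ with a Brauer class $\alpha$, nor to $D^b([X/H])$ for a finite group $H$ acting on $X$. It is also not a tensor product of two deformations of derived categories of K3 surfaces.
\end{enumerate}
\end{cor}
\begin{proof}
We have $K(\CD)\cong\Lambda\otimes\Lambda$. The minimum of a tensor product of positive definite lattices is the product of the minima as soon as one factor has rank at most $43$ \cite[Ch.\ 7]{Kitaoka}. Since $\Lambda$ has minimum $4$, this gives the inequality in (a). The objects named there have $\chi(E,E)=2$ and $3$.

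For (b), suppose first that $\dim X>0$. Let $E$ be the skyscraper sheaf of a point, or its image under the linearization functor. Then $\chi(E,E)=0$, while $E$ pairs non-trivially with every non-zero twisted or equivariant vector bundle. This contradicts (a). If $\dim X=0$, there is an object with $\chi(E,E)=1$, again contradicting (a). Finally, a tensor product as in the statement is deformation equivalent to the derived category of a product of two K3 surfaces, which we have just excluded.
\end{proof}

\begin{cor}
Taking classes in $K(\CC)$ defines a homomorphism from the group of invertible objects of $(\CC,\ast)$ to the Conway group $\mathrm{Co}_0$. Its image contains a subgroup $\BZ_3^6$ which fixes no non-zero vector of $\Lambda$.
\end{cor}
\begin{proof}
If $E$ is invertible, then $[E]^{\dagger}[E]=1$, so $[E]$ is an isometry of $\Lambda$. The objects $k(a)$ give the action of $P\cong\BZ_3^6$ described in \eqref{eq:planes}. It has no invariants, and it is faithful by (G2).
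\end{proof}

In contrast, the subgroups of $\mathrm{Co}_0$ which come from K3 surfaces fix a sublattice of rank at least four \cite{GHV, Huy}.

\begin{rmk}\label{rmk:root}
For a geometric K3 category $\CK$, the monoidal category $\Func(\CK,\CK)$ has a unit with endomorphism algebra $\HH^{\bullet}(\CK)$, its Mukai lattice is the ring $\End(K(\CK))$, and the analogue of $\Phi$ is an equivalence. By Lemma~\ref{lem:unit} and Theorem~\ref{thm:main} the category $\CC$ has all of these properties with the Leech lattice in place of $K(\CK)$. We do not decide whether $\CC$ is a tensor product of two categories. The criteria of \cite{BGW} in terms of Hochschild cohomology cannot rule this out, by Theorem~\ref{thm:main}(b). We expect that no factorization exists, so that the Leech lattice appears only through this twisted form of $\Func(\CK,\CK)$.
\end{rmk}

\end{document}
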